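# Synchronization of a BEC system by an arbitrarily weak fuzzy logic controller, and the least control that suffices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Master-slave synchronization is studied for the stationary amplitude equation of an attractive Bose-Einstein condensate (BEC) in a tilted optical lattice. A fuzzy logic controller (FLC) with three constant consequents is proposed, which uses no parameter of the condensate or the lattice. It is proved to make the errors exactly zero after a finite length, from all initial states, whenever its amplitude exceeds the bound on the uncertainty, however slightly. The least sufficient control is also determined. If the control and the uncertainty are bounded by $U(x)$ and $\alpha(x)$, and $U-\alpha\ge0$ is nonincreasing, global synchronization is possible if and only if $\int^\infty (U-\alpha)x^{-1/4}dx=\infty$. For a small constant amplitude $U$ and a fixed ratio $\alpha/U<1$, the FLC needs a length $O(U^{-4/3})$, and no controller improves this order.

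**Key words:** fuzzy logic controller, synchronization, bounded control, Bose-Einstein condensate

## 1. Introduction

A dilute Bose gas near zero temperature is described by the Gross-Pitaevskii equation (GPE) [1]. For a stationary state in a tilted optical lattice, the amplitude obeys a nonlinear differential equation in the coordinate $x$, and its solutions can be very irregular [2, 3]. This has motivated attempts to make a controlled slave profile follow a given master profile.

Feedback schemes for BEC models were studied in [4, 5], and active control in [6, 7]. The scheme of [6] treats the tilted bichromatic lattice with two inputs that cancel the nonlinear and lattice terms. The closest work is that of Tosyali, Oniz and Aydogmus [8], who allow one input and a bounded uncertainty and propose a nine-rule FLC for asymptotic synchronization. Their control also contains the interaction and lattice terms, and has no prescribed bound. Their error equation omits the difference of the two singular current terms, and stability is checked for each rule but not for the defuzzified output. Saturated controllers have been developed for other chaotic systems [9], and bounded control of linear oscillators is well understood [10]. Here, however, the force to be overcome is singular, superlinear and unbounded in $x$.

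In the present work nothing is cancelled. Theorem 1 shows that a bounded, model-free FLC synchronizes the full system of [8] globally and exactly after a finite length. Theorem 2 gives a necessary and sufficient condition on the control bound, valid for all controllers. It shows that the amplitude condition and the weak-control length in Theorem 1 are optimal. To our knowledge, neither result was previously available.

Several tools come from earlier work. The rule base realizes a regularized second-order sliding mode law of the kind designed by Levant [11]. The cross term in the Lyapunov function follows the analysis of the twisting controller [12]. Holding a system on a planned path by a relay is the idea of integral sliding modes [13]. The capture argument adapts averaging across a separatrix [14], here for every initial state and with a parameter that is not monotone. Without lattice, current or control, the asymptotics are those of the second Painlevé equation [15]. The change of variables for the error is of Ermakov-Lewis type [16]. All estimates that are needed are proved below.

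## 2. Description of system

### 2.1. Master and slave systems

With the parameters of [8], put
$$q(x)=\upsilon_1\cos^2(\omega_1x)+\upsilon_2\cos^2(\omega_2x)+\Gamma x-\gamma .$$
The master and slave amplitudes $\phi_1,\phi_2>0$ satisfy, for $x\ge0$,
$$\phi_1''=\frac{J^2}{4\phi_1^3}+(q+\eta\phi_1^2)\phi_1,\qquad \phi_2''=\frac{J^2}{4\phi_2^3}+(q+\eta\phi_2^2)\phi_2+d+u. \tag{2.1}$$
Here $u$ is the control. The uncertainty $d$ is any measurable function with $|d|\le\alpha(x)$, which includes the term $\Delta f$ of [8] evaluated along the slave. As in [8], we take $\Gamma>0$, $\eta<0$ and $J\ne0$. The only property of the lattice used is that $q-\Gamma x$ is $C^4$ and is bounded together with its first four derivatives.

Let $y_i=\phi_i'$, $e_1=\phi_2-\phi_1$ and $e_2=y_2-y_1$. The systems are *exactly synchronized at $L$* if $e_1=e_2=0$ for all $x\ge L$. Solutions under discontinuous feedback are understood in the sense of Filippov [17], and the results hold for every such solution.

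After multiplying the amplitudes, the inputs and their bounds by $|\eta|^{1/2}$, both equations take the form
$$\phi''=F(x,\phi)+w,\qquad F=\frac{c^2}{\phi^3}+q\phi-\phi^3,\qquad c=\frac{|\eta J|}{2}>0, \tag{2.2}$$
with $w=0$ for the master and $w=u+d$ for the slave. The energy satisfies
$$H=\frac{y^2}{2}+\frac{(\phi^2-q)^2}{4}+\frac{c^2}{2\phi^2},\qquad H'=-\frac{q'}{2}(\phi^2-q)+yw. \tag{2.3}$$
For bounded $w$ this gives $|(\sqrt H)'|\le C$. Hence solutions exist for all $x\ge0$, the amplitude stays positive, and $H=O(x^2)$, $\phi^2=O(x)$.

Fix $k\in(0,1]$, $\beta\ge0$ and constants $A,U_*,H_*$. A solution with $H(0)\le H_*$ is called *damped* if, for some $U=U_0(1+x)^{-\beta}$ with $0\le U_0\le U_*$,
$$|w|\le2U,\qquad yw\le U\left[-k|y|+A(x^{1/4}+\phi^{1/2})\right]\quad(x\ge1). \tag{2.4}$$
Free solutions ($w=0$) are damped, with $U_0=0$. In this section, the constants $C$ and the symbols $O$, $o$ (as $x\to\infty$) are uniform over all damped solutions. The notation $f\asymp g$ means $g/C\le f\le Cg$.

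### 2.2. Capture by the potential well

**Lemma 1.** *For damped solutions, $h=H/q^2\to0$ uniformly as $x\to\infty$.*

*Proof.* **Step 1: scaled equations.** For large $x$ put $ds=\sqrt q\,dx$, $\nu=q^{-3/2}$, $E=h-\frac14$ and
$$N=\frac{\phi^2}{q},\qquad M=\frac{\phi y}{q^{3/2}},\qquad T=\frac{y^2+c^2\phi^{-2}}{q^2}.$$
These quantities are bounded, and
$$T=2E+N-\tfrac12N^2,\qquad TN=M^2+c^2\nu^2. \tag{2.5}$$
Direct differentiation gives
$$N_s=2M-q'\nu N,\qquad M_s=T+N-N^2+O(\nu\sqrt N), \tag{2.6}$$
$$h_s=-q'\nu\left(\tfrac12N+2E\right)+yw\,q^{-5/2}. \tag{2.7}$$
By (2.4), $yw\le Cx^{1/4}$. Also $\frac12N+2E=\frac32T-\frac12M_s+O(\nu)$. Therefore
$$h_s\le-q'\nu\left(\tfrac32T-\tfrac12M_s\right)+C\nu x^{-3/4}. \tag{2.8}$$

At $\nu=0$ one has $N=v^2$ with $v_{ss}=v-v^3$. For $h=\frac14$ the nonconstant orbit is the homoclinic loop $N=2\,\mathrm{sech}^2s$. For other $h>0$, $N$ is periodic with period $P(h)=S'(h)$, where
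$$S(h)=2\int_0^\infty\left[2h-\tfrac12(v^2-1)^2\right]_+^{1/2}dv=\oint T\,ds.$$
The function $S$ is continuous and strictly increasing, and $P(h)=\ln(1/|E|)+O(1)$ as $E\to0$.

**Step 2: passage near the saddle.** Let $G=(M^2+E^2+c^2\nu^2)^{1/2}$. By (2.5),
$$T+N=2\left[M^2+c^2\nu^2+(E-N^2/4)^2\right]^{1/2}.$$
Thus, in a strip $N\le N_0$ with $N_0$ small, $T+N=2G(1+O(N))\le3G$. Since $G\ge c\nu$, (2.6) gives, for large $x$,
$$M_s=2G\left[1+O(N)+O(\sqrt\nu)\right]\ge G,\qquad ds=\left[1+O(\sqrt\nu)\right]\frac{dM}{2G}+O(dM). \tag{2.9}$$
So $M$ increases, and a stay in the strip has scaled length $O(\ln x)$. During it $\nu$ changes by a factor $1+o(1)$.

By (2.7), $|E_s|\le C\nu\sqrt G$ in the strip, so $|dE/dM|\le C\nu|M|^{-1/2}$. Hence $E$ changes by $O(\nu)$ during the stay. Consequently $E^2+c^2\nu^2\asymp D^2$ throughout, where $D=|E|+\nu$ is evaluated at entry.

If $E=o(1)$, entry and exit occur at $M=\mp N_0(1-N_0/2)^{1/2}+o(1)$. By (2.9), for fixed $N_0$ the passage has scaled length $\ln(1/D)+O(1)$, and it contributes at most $CN_0$ to $\int T\,ds$.

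**Step 3: one cycle.** Fix $h_0>0$. A *cycle* is the arc between consecutive points with $N=1$, $M>0$. For large $x$, any point with $h\ge h_0$ is followed by such a point within scaled length $O(\ln x)$. Moreover, a cycle starting at $x_j$ with $h=h_j\ge h_0$ has a scaled length $P_j\ge1/C$ and satisfies
$$\Delta h=O(\nu),\qquad \int T\,ds=S(h_j)+o(1),\qquad \Delta S=P_j\Delta h+o(\nu P_j). \tag{2.10}$$

It suffices to verify these statements along sequences of solutions and starting points with $x_j\to\infty$ and $h_j\to\bar h\ge h_0$. If $\bar h\neq\frac14$, they follow from continuous dependence in (2.5)–(2.7), and $P_j\to P(\bar h)$.

If $\bar h=\frac14$, the solution follows the homoclinic loop outside the strip, for a bounded scaled length, and Step 2 applies inside it. This gives the return statement, $\Delta h=O(\nu)$, and $P_j=\ln(1/D)+O(1)\to\infty$. Since $N_0$ is arbitrarily small, it also gives the second estimate in (2.10). Finally,
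$$\Delta S-P_j\Delta h=\int_{h_j}^{h_j+\Delta h}\left[\ln\frac{D}{|h-1/4|}+O(1)\right]dh=O(\nu).$$
Indeed, either the integrand is bounded, or $D\asymp\nu$ and the estimate follows by rescaling $h-\frac14$ by $\nu$. This proves (2.10).

Now integrate (2.8) over the cycle. The factor $q'\nu$ is constant up to $O(\nu x^{-1/2}\ln x)$, and $\Delta M=o(1)$ by (2.5). Thus $\Delta h\le-\frac32q'\nu S(h_j)+o(\nu)$. Also
$$\Delta\ln q=q'\nu P_j+o(\nu P_j),\qquad \Delta\ln x=\Gamma\nu P_j(1+o(1)).$$
With (2.10), these give $\Delta\ln[S(h)q^{3/2}]\le o(\Delta\ln x)$, whatever the sign of $q'$. Hence $S(h)q^{3/2}x^{-1/2}$ decreases over every cycle that starts with $h\ge h_0$ beyond some point $X$.

**Step 4: conclusion.** Suppose $h\ge2h_0$ on $[x_*,\bar x]$, where $x_*\ge X$. This interval consists of complete cycles and at most two end pieces, on which $x$ and $h$ change by $o(1)$. Since $q\sim\Gamma x$,
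$$S(h(\bar x))\le(1+o(1))\,S(h(x_*))\,x_*/\bar x,$$
where $o(1)$ refers to $X\to\infty$. For large $X$, therefore, $h$ cannot rise from $2h_0$ to $3h_0$. If $h\ge2h_0$ on all of $[X,\bar x]$, then $\bar x\le CX$. So $h<3h_0$ for $x>CX$, and $h_0$ is arbitrary. ∎

### 2.3. Motion in the well

For large $x$ define
$$a=\sqrt q,\qquad b=a-\frac{a''}{2q},\qquad \Omega=\sqrt{2q},\qquad \varepsilon=\frac{\Omega^{-3/2}}{\sqrt2}\asymp x^{-3/4}.$$
The first four derivatives of $a$ are $O(x^{-1/2})$. Hence $b-a$ and its first two derivatives are $O(x^{-3/2})$, and $F(x,b)-b''=O(x^{-3/2})$. For $|\xi|\le a/4$,
$$F(x,b+\xi)-F(x,b)=-2q\xi-3a\xi^2-\xi^3+\tilde g(x,\xi),$$
where $\tilde g(x,0)=0$ and $\partial_\xi\tilde g=O(1/x)$.

Put $\phi=b+\Omega^{-1/2}z$, $d\tau=\Omega\,dx$ and $p=z_\tau$. In the *well* $|\varepsilon z|\le\frac18$, which is the region $|\phi-b|\le a/4$, equation (2.2) becomes
$$z_{\tau\tau}=-z(1+\varepsilon z)(1+2\varepsilon z)+\Omega^{-3/2}w+g(x,z), \tag{2.11}$$
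with $g(x,0)=O(x^{-9/4})$ and $\partial_zg=O(x^{-2})$. There also $p=\Omega^{-1/2}y+O(x^{-3/4})$.

In the well we use the coordinates $Z=(z(1+\varepsilon z),p)$ and the radius $\rho=|Z|$. For each $R$, the disc $\rho\le R$ lies inside the well when $x$ is large. Since $\varepsilon'=O(x^{-7/4})$, (2.11) yields
$$\rho\rho'=\Omega^{-1/2}pw+\rho\,O\!\left(x^{-3/2}(1+\rho)+x^{-7/4}\rho^2\right). \tag{2.12}$$
Equations (2.11) and (2.12) hold for any input $w$.

**Lemma 2.** *There are $R$ and $X$ such that every damped solution lies in the well, with $\rho\le R$, for $x\ge X$.*

*Proof.* By Lemma 1, the solution lies in the well for large $x$, and $\varepsilon\rho\to0$ uniformly. Let $\mu=\Omega^{-3/2}U$. Condition (2.4) gives $\Omega^{-3/2}pw\le\mu(C-k|p|)$.

Consider $W=\rho^3+k\mu zp$, and use $\rho|p|\ge p^2$, $\mu_\tau/\mu=o(1)$ and $(1+2\varepsilon z)/(1+\varepsilon z)\ge\frac67$. For $\rho\ge1$, (2.11) and (2.12) give
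$$W'\le\Omega\mu\left(-\tfrac k2\rho^2+C\rho\right)+C\rho^2\left(x^{-3/2}\rho+x^{-7/4}\rho^2\right).$$
The first term is nonpositive once $\rho$ exceeds a constant. For a large constant $W_0$, the function $\varrho=\max(W,W_0)^{1/3}\asymp1+\rho$ therefore satisfies
$$\varrho'\le C\left(x^{-3/2}\varrho+x^{-7/4}\varrho^2\right).$$
As $x^{-3/4}\varrho\to0$, eventually $\varrho'\le\varrho/(2x)$, so $\varrho\le C\sqrt x$. Inserting this bound gives $\varrho'\le Cx^{-5/4}\varrho$, and $\varrho$ is bounded. ∎

In particular, every free solution satisfies
$$\phi=\sqrt q+O(x^{-1/4}),\qquad y=O(x^{1/4}). \tag{2.13}$$
So $e_1\to0$ even when $u=d=0$. The difficulty lies in $e_2$, whose natural size is $x^{1/4}$.

## 3. Fuzzy design for synchronization

Let the control amplitude be $U(x)>0$, and suppose $|d|\le\vartheta U$ with $0\le\vartheta<1$. Put $k=1-\vartheta$. The controller has the single input
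$$\sigma=\frac{8e_2}{\sqrt{kU|e_1|}}+2\,\mathrm{sgn}\,e_1,$$
with $\sigma=\pm\infty$ if $e_1=0$ and $\pm e_2>0$. This input is unchanged by the rescaling that led to (2.2). The rules are listed in table 1.

**Table 1.** Rule table of the FLC.

| Rule | Antecedent | Membership function | Consequent |
|---|---|---|---|
| 1 | $\sigma$ is negative | $\min(1,\max(0,-\sigma))$ | $u=U$ |
| 2 | $\sigma$ is zero | $\max(0,1-\lvert\sigma\rvert)$ | $u=0$ |
| 3 | $\sigma$ is positive | $\min(1,\max(0,\sigma))$ | $u=-U$ |

The memberships sum to one, so weighted-average defuzzification gives
$$u=-U\,\mathrm{sat}\,\sigma,\qquad \mathrm{sat}\,\sigma=\max(-1,\min(1,\sigma)). \tag{3.1}$$
This law is continuous in the errors except at $e_1=e_2=0$, where it may take any value in $[-U,U]$. In terms of $t=e_2\,\mathrm{sgn}(e_1)/\sqrt{kU|e_1|}$,
$$u=-U\,\mathrm{sgn}\,e_1\ \text{ if }t\ge-\tfrac18,\qquad u=U\,\mathrm{sgn}\,e_1\ \text{ if }t\le-\tfrac38. \tag{3.2}$$

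Stability will be reduced to that of a forced harmonic oscillator. Let $\ddot\zeta=-\zeta+f$, where the dot denotes differentiation in a variable $\theta$. Let $\lambda(\theta)>0$ be $C^1$, and put $\tilde t=\dot\zeta\,\mathrm{sgn}(\zeta)/\sqrt{\lambda|\zeta|}$. Assume that, almost everywhere on $\zeta\ne0$,
$$|f|\le\frac{4\lambda}{k},\qquad f\,\mathrm{sgn}\,\zeta\le-\lambda\ \text{ if }\tilde t\ge-\tfrac18,\qquad f\,\mathrm{sgn}\,\zeta\ge\lambda\ \text{ if }\tilde t\le-1. \tag{3.3}$$
As the Lyapunov function, take the locally Lipschitz function
$$V=\frac{\zeta^2}{2}+\frac12\begin{cases}\dot\zeta^2+\lambda|\zeta|,&\zeta\dot\zeta\ge0,\\ \max(\dot\zeta^2,\lambda|\zeta|),&\zeta\dot\zeta\le0.\end{cases}$$

**Case 1:** $\tilde t>0$. Then $\dot V=\dot\zeta f+\frac12\lambda|\dot\zeta|+\frac12\dot\lambda|\zeta|$, with $\dot\zeta f\le-\lambda|\dot\zeta|$.

**Case 2:** $-1\le\tilde t<0$. Then $\dot V=\zeta\dot\zeta-\frac12\lambda|\dot\zeta|+\frac12\dot\lambda|\zeta|$, with $\zeta\dot\zeta<0$. This does not involve $f$, so the blending of rules is harmless. On $\tilde t=-1$ the two branches of the maximum have equal derivatives almost everywhere.

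**Case 3:** $\tilde t<-1$. Then $\dot V=\dot\zeta f\le-\lambda|\dot\zeta|$.

The set where exactly one of $\zeta,\dot\zeta$ vanishes has measure zero, because $|\ddot\zeta|\ge\lambda$ when $\tilde t=0$. Where both vanish, $\dot V=0$ almost everywhere. Hence
$$\dot V\le-\tfrac12\lambda|\dot\zeta|+\tfrac12\max(\dot\lambda,0)\,|\zeta|. \tag{3.4}$$

**Lemma 3.** *There are $\kappa,C_1>0$, depending only on $k$, with the following property. If (3.3) holds and $|\dot\lambda|\le\kappa\lambda/2$ for $\theta\ge\theta_0$, then $\zeta=\dot\zeta=0$ whenever $\int_{\theta_0}^\theta\lambda\,d\theta\ge C_1\sqrt{V(\theta_0)}$.*

*Proof.* If $\lambda|\zeta|\ge64\dot\zeta^2$, then $\zeta f+\lambda|\zeta|\le0$. Otherwise $\zeta f+\lambda|\zeta|\le64(1+4/k)\dot\zeta^2$. With $C_0=2+64(1+4/k)$, it follows that
$$\frac{d}{d\theta}(\zeta\dot\zeta)=\dot\zeta^2-\zeta^2+\zeta f\le C_0\dot\zeta^2-2V\le C_0\sqrt{2V}\,|\dot\zeta|-2V .$$
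Take $\kappa=1/(2C_0)$ and $Y=V^{3/2}+\kappa\lambda\zeta\dot\zeta$. Since $\lambda|\zeta\dot\zeta|\le(2V)^{3/2}$, we have $\frac12V^{3/2}\le Y\le\frac32V^{3/2}$. By (3.4),
$$\dot Y\le\left(\tfrac1{\sqrt2}-\tfrac34\right)\lambda\sqrt V|\dot\zeta|-2\kappa\lambda V+2|\dot\lambda|V\le-\kappa\lambda V .$$
So $Y$ is nonincreasing, and $dY^{1/3}/d\theta\le-\kappa\lambda/4$ while $Y>0$. Integration proves the claim. ∎

## 4. Results

### 4.1. Synchronization by the FLC

**Theorem 1.** *Let $U=U_0(1+x)^{-\beta}$ with any $U_0>0$ and $0\le\beta<\frac34$. Let $|d|\le\vartheta U$ with $\vartheta<1$, and apply the controller (3.1).*

*(a) From all initial states, the slave amplitude stays positive and the systems are exactly synchronized at a finite $L$. For $U_0\le U_*$ and initial energies at most $H_*$,*
$$L\le C\,U_0^{-4/(3-4\beta)},$$
*with $C$ independent of $U_0$ and $d$.*

*(b) The synchronized motion is Lyapunov stable.*

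*(c) If $\beta=0$, the initial energies are at most $H_*$, and $U_0$ is sufficiently large, then $L\le CU_0^{-1/2}$.*

For the constant bound $\alpha$ of [8], part (a) applies to every constant $U>\alpha$. Part (c) shows that the same rules work within a lattice of any prescribed finite length.

*Proof.* (a) By (3.2), $u=-U\,\mathrm{sgn}\,e_2$ whenever $|e_2|>\sqrt{U|e_1|}$. Thus in all cases
$$e_2w\le-kU|e_2|+2U\sqrt{U|e_1|}.$$
Write $y_2w=e_2w+y_1w$, and use $|e_1|\le\phi_1+\phi_2$ together with (2.13) for the master. This gives (2.4) for the slave, with $A$ independent of $U_0\le U_*$. By Lemma 2, the variables $z_i,p_i$ of both systems are uniformly bounded for $x\ge X$.

Put $\zeta_0=z_2-z_1=\Omega^{1/2}e_1$ and $\Sigma=z_1+z_2$. From (2.11),
$$(\zeta_0)_{\tau\tau}=-\left[1+3\varepsilon\Sigma+O(\varepsilon^2)\right]\zeta_0+\Omega^{-3/2}w,\qquad \Sigma_{\tau\tau}=-\Sigma+O(\varepsilon).$$
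The term $3\varepsilon\Sigma$ is too large to be dominated by a weak control, but it can be transformed away. Set
$$B=1-\varepsilon\Sigma,\qquad \zeta=\zeta_0/B,\qquad d\theta=d\tau/B^2 .$$
Then $B_{\tau\tau}=\varepsilon\Sigma+O(\varepsilon^2)$ and $\dot\zeta=B(\zeta_0)_\tau-B_\tau\zeta_0$. Differentiating once more,
$$\ddot\zeta=-B^3\left[\left(1+3\varepsilon\Sigma+O(\varepsilon^2)\right)B+B_{\tau\tau}\right]\zeta+B^3\Omega^{-3/2}w .$$
The bracket equals $1+3\varepsilon\Sigma+O(\varepsilon^2)$, while $B^3=1-3\varepsilon\Sigma+O(\varepsilon^2)$. With $\mu=\Omega^{-3/2}U=\sqrt2\,\varepsilon U$, we obtain
$$\ddot\zeta=-\zeta+f,\qquad f=\mu\left[\frac{u+d}{U}+O\!\left(\frac\varepsilon U\right)\right]. \tag{4.1}$$

Choose $\lambda=k\mu/2$. Since $\dot\zeta=B\Omega^{-1/2}e_2+O(\varepsilon)\zeta$,
$$\tilde t=\sqrt2\,B^{3/2}\,t+O\!\left(\sqrt{\varepsilon/U}\right). \tag{4.2}$$
The ratio $\varepsilon/U$ is as small as desired for $x\ge X_1=CU_0^{-4/(3-4\beta)}$, if $C$ is large. There, $\tilde t\ge-\frac18$ implies $t\ge-\frac18$, and $\tilde t\le-1$ implies $t\le-\frac38$. Also, the $O$-term in (4.1) is at most $k/2$ in modulus. Hence (3.2) yields (3.3).

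Finally, $\dot\lambda/\lambda=O(x^{-3/2})$, $V\le C$ at $X_1$, and
$$\int\lambda\,d\theta\asymp\int_{X_1}^xU\,x^{-1/4}dx\asymp U_0\left(x^{3/4-\beta}-X_1^{3/4-\beta}\right).$$
Lemma 3 now gives the stated bound on $L$.

(b) Take instead $\theta=x$, $\zeta=e_1$, $\lambda=kU/2$ and
$$f=w+e_1+F(x,\phi_2)-F(x,\phi_1).$$
Then $\tilde t=\sqrt2\,t$, and (3.3) holds as long as $|f-w|\le kU/2$. On $[0,L]$ this is true whenever $e_1$ is small. By (3.4), $V$ is then nonincreasing, so small initial errors stay small on $[0,L]$. Beyond $L$, which is common to all nearby initial states, the errors vanish.

(c) Use the variables of (b), with $x\le1$. While $\phi_2$ stays in a fixed compact subinterval of $(0,\infty)$, we have $|f-w|\le C\le kU_0/2$. Since $V(0)\le CU_0$, Lemma 3 gives $L\le CU_0^{-1/2}$. It remains to check that $\phi_2$ stays in such an interval up to this point.

On this range $\phi_1=\phi_1(0)+o(1)$ as $U_0\to\infty$. Since $V$ is nonincreasing, $|e_1|\le|e_1(0)|+C/U_0$. Thus, until the first zero of $e_1$, the amplitude $\phi_2$ lies between $\phi_1(0)$ and $\phi_2(0)$, up to $o(1)$.

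Where $\tilde t<-1$,
$$(e_2^2-\lambda|e_1|)'\le(2|e_1|-\lambda)|e_2|\le0.$$
An arc with $\tilde t<-1$ before the first zero begins either at $x=0$ or where $e_2^2=\lambda|e_1|$. Hence $|e_2|\le|e_2(0)|$ at the first zero of $e_1$. From there on $V\le C$, so $|e_1|\le C/U_0$. The confinement follows by continuity. ∎

### 4.2. The least control that suffices

All controllers are now admitted, including those that know the model and the initial states.

**Theorem 2.** *Let $0\le\alpha(x)\le U(x)\le U_*$ be measurable, and let $m=U-\alpha$ be nonincreasing.*

*(a) Suppose $\int_1^\infty m\,x^{-1/4}dx=\infty$. For every pair of initial states there is a feedback with $|u|\le U$ that gives exact synchronization at a finite $L$, for all $|d|\le\alpha$. Any $L$ with $\int_X^Lm\,x^{-1/4}dx\ge C$ will do, where $X$ and $C$ do not depend on $m$.*

*(b) Suppose the integral converges. For every master there is $H_0$ with the following property. If the initial energy of the slave exceeds $H_0$, then for any input $|u|\le U$ the admissible uncertainty $d=-\alpha u/U$ prevents $(e_1,e_2)\to0$. (Take $d=0$ where $U=0$.)*

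*(c) For every master there are $H_0$ and $C$, independent of $m$, with the following property. If the initial energy of the slave exceeds $H_0$ and $d=-\alpha u/U$, exact synchronization at $L$ requires $\int_1^Lm\,x^{-1/4}dx\ge1/C$.*

*Proof.* (a) We first construct an input $|w|\le m$ that steers (2.2) from the initial state of the slave onto the master.

By Lemma 2, choose $R$ and $x_0$ such that the free solutions from both initial states have $\rho\le R$ for $x\ge x_0$. Use $w=0$ up to $x_0$. Let $x_0<x_1<\dots$ be spaced by one unit of $\tau$, so that $x_{j+1}-x_j\asymp x_j^{-1/2}$. By (2.12), a free solution with $\rho\le R+2$ changes its radius over step $j$, in either direction, by at most
$$\delta_j=C\int_{x_j}^{x_{j+1}}x^{-3/2}dx.$$
Enlarge $x_0$ so that $2\sum_j\delta_j\le1$.

Over one step, such a free solution can be redirected to any point $Z$ within distance
$$r_j=\varepsilon(x_j)\,m(x_{j+1})/C$$
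of its endpoint. To see this, add to $z$ the cubic polynomial in $\tau$ that has zero value and slope at the start, and the required value and slope at the end. Its $C^2$ norm is $O(r_j)$. Since (2.11) is uniformly Lipschitz in $z$, the input needed is $O(r_j/\varepsilon)$. This is at most $m(x_{j+1})\le m(x)$ if $C$ is large. Monotonicity of $m$ also gives
$$\sum_{j<n}r_j\ge\frac1C\int_{x_1}^{x_{n+1}}m\,x^{-1/4}dx. \tag{4.3}$$

Let $\mathcal A_j$ be the set of points $Z$ reachable at $x_j$. Say that a set has *depth* $\ell\ge0$ if it contains the disc $|Z|\le\ell$. Say that it has depth $\ell<0$ if it contains a point with $|Z|\le-\ell$. Any depth implies all smaller ones, and $\mathcal A_0$ has depth $-R$.

Suppose $\mathcal A_j$ has depth $\ell\in[-R-1,R]$.

- If $\ell\ge\delta_j$, following the free flow backwards shows that the free image of $\mathcal A_j$ contains the disc of radius $\ell-\delta_j$.
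- If $\ell<\delta_j$, the free image contains a point with $|Z|\le\max(-\ell,0)+\delta_j\le2\delta_j-\ell$.

In both cases the image has depth $\ell-2\delta_j$. Adding discs of radius $r_j$ raises the depth by $r_j$. So $\mathcal A_{j+1}$ has depth $\ell-2\delta_j+r_j$.

By (4.3), the depth reaches $R$ once $\int_{x_1}^Lm\,x^{-1/4}dx$ exceeds a constant. The state of the master is then reachable. This yields a path $\phi_*$ with an input $|w_*|\le m$, which starts at the initial state of the slave and coincides with the master beyond $L$.

Now apply
$$u=w_*(x)-\alpha(x)\,\mathrm{sgn}(y_2-\phi_*'),$$
which satisfies $|u|\le U$. For $\chi=\phi_2-\phi_*$ we have $\chi'(d-\alpha\,\mathrm{sgn}\,\chi')\le0$. Hence $(\chi^2+\chi'^2)'\le C(\chi^2+\chi'^2)$ on each bounded interval. Since $\chi(0)=\chi'(0)=0$, Gronwall's inequality gives $\phi_2\equiv\phi_*$ for every admissible $d$.

(c) With $d=-\alpha u/U$, the net input obeys $|w|\le m$. Choose $R$ and $X\ge1$ such that the master has $\rho\le R$ for $x\ge X$. Enlarge $X$ so that the disc $\rho\le R+2$ lies in the well for $x\ge X$, and the remainder in (2.12) can change $\rho$ by at most $\frac12$ in total within that disc.

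Since $|(\sqrt H)'|\le C$, a slave with sufficiently large initial energy is outside this disc at $X$. To reach $\rho\le R+1$ at a later point $x$, it must cross the annulus $R+1\le\rho\le R+2$. By (2.12), this requires
$$\int_X^x\Omega^{-1/2}m\,dx\ge\tfrac12 . \tag{4.4}$$
As $\Omega^{-1/2}\asymp x^{-1/4}$, part (c) follows.

(b) Enlarge $X$ so that (4.4) fails for all $x$, and choose $H_0$ accordingly. The slave then never enters $\rho\le R+1$ beyond $X$.

Suppose nevertheless that $(e_1,e_2)\to0$. Then $\varepsilon z_2\to0$, so the slave eventually lies in the well. The difference $\zeta_0=z_2-z_1=\Omega^{1/2}e_1$ satisfies $(\zeta_0)_\tau\to0$ and, by (2.11),
$$(\zeta_0)_{\tau\tau}=-(1+o(1))\zeta_0+o(1).$$
Integrating over unit intervals of $\tau$ gives $\zeta_0\to0$. The coordinates $Z$ of the slave therefore approach those of the master, and the slave enters $\rho\le R+1$. This is a contradiction. ∎

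Three consequences show that the FLC is sharp.

1. For constant bounds, global synchronization against all admissible uncertainties is possible **if and only if $U>\alpha$**, and the FLC achieves it whenever it is possible. The case $U<\alpha$ reduces to $U=\alpha$ by restricting the uncertainty.
2. For $U=U_0(1+x)^{-\beta}$ and $\alpha=\vartheta U$ with $\vartheta<1$, it is possible **if and only if $\beta\le\frac34$**. The FLC covers every $\beta<\frac34$.
3. For those $\beta$ and fixed $\vartheta$, Theorem 2(c) forces $L\ge U_0^{-4/(3-4\beta)}/C$ for all slaves of sufficiently large initial energy. The length in Theorem 1(a) therefore has the **optimal order** as $U_0\to0$.

## 5. Conclusion

A three-rule FLC has been shown to synchronize the master and slave BEC systems exactly, from all initial states and under bounded uncertainty. It needs only the two errors and the bounds on the inputs. The proof includes the singular current term and applies to the defuzzified output. Compared with [8], asymptotic convergence is replaced by convergence at a finite length, and cancellation of the model by a control that barely exceeds the uncertainty. The divergence of $\int(U-\alpha)x^{-1/4}dx$ marks the exact limit of what any controller can do.

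The results are analytical, and the constants in the length estimates have not been evaluated. The weak-control statements concern the half-line and rely on the tilt, the attractive interaction and a nonzero current. At the endpoint $\beta=\frac34$, synchronization is proved for the model-based law of Theorem 2, but not for the FLC.
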